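\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Partial data uniqueness for the JMGT equation]{Optimal partial data uniqueness for the nonlinear coefficients of the JMGT equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35L35, 35B60}
\keywords{Jordan--Moore--Gibson--Thompson equation, partial data, second order linearization, unique continuation}

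\begin{document}
\begin{abstract}
We recover the quadratic nonlinearity of the Jordan--Moore--Gibson--Thompson equation from data on an arbitrary open subset $\Sigma$ of the boundary of an arbitrary compact connected Riemannian manifold of dimension $n\ge2$. The nonlinearity is of Kuznetsov or Westervelt type and may depend on time. Two Dirichlet-to-Neumann maps agree on $(0,T)\times\Sigma$ if and only if the nonlinear coefficients agree in the region $\dist(x,\Sigma)<t<T-\dist(x,\Sigma)$, where $\dist$ is the travel time. No convexity, nontrapping or foliation hypothesis is needed. The proof uses second order linearization, sharp unique continuation for causal solutions of the linearized equation, and geometric optics in small balls.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the Problem}
This article concerns the recovery of the nonlinear terms of the Jordan--Moore--Gibson--Thompson (JMGT) equation from measurements on a small part of the boundary. The equation describes intense ultrasound in a thermally relaxing medium, and its nonlinear coefficients are the quantities imaged in nonlinearity parameter tomography.

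Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$, with smooth nonempty boundary and interior $M^\circ$. Fix real functions $\alpha,b,c\in C^\infty(M)$ with $b>0$. They are regarded as known, and define the Moore--Gibson--Thompson (MGT) operator
\[
P=\partial_t^3+\alpha\partial_t^2-b\Delta_g\partial_t-c^2\Delta_g .
\]
Lengths, balls, geodesics and the distance $\dist$ always refer to the travel time metric $h=b^{-1}g$.

Let $T>0$, let $\Sigma\subset\partial M$ be nonempty and open, and put $\Sigma_T=(0,T)\times\Sigma$. For real $f\in C_c^\infty(\Sigma_T)$ we consider, in $(-\infty,T)\times M$, the Kuznetsov-type problem
\begin{equation}\label{K}
Pu=\partial_t\bigl(\Q(\dd u,\dd u)\bigr),\qquad u|_{\partial M}=f,\qquad u|_{t<0}=0,
\end{equation}
and the Westervelt-type problem
\begin{equation}\label{W}
Pu=\partial_t^2(\beta u^2),\qquad u|_{\partial M}=f,\qquad u|_{t<0}=0 .
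\end{equation}
Here $\beta=\beta(t,x)$ is real, $\dd u$ is the differential of $u$ in $(t,x)$, and $\Q=\Q(t,x)$ is a real symmetric bilinear form on space-time covectors. The usual Kuznetsov nonlinearity is the special case
\begin{equation}\label{Kuz}
\Q(\dd u,\dd u)=\beta(\partial_tu)^2+\kappa|\nabla_gu|_g^2 .
\end{equation}
With $\nu$ the outward unit normal for $g$, the partial Dirichlet-to-Neumann (DtN) maps $\Lambda^{\rm K}_\Q$ and $\Lambda^{\rm W}_\beta$ send a small $f$ to
\[
(c^2\partial_\nu u+b\,\partial_\nu\partial_tu)|_{\Sigma_T},
\]
where $u$ solves \eqref{K} or \eqref{W}, respectively. We answer two questions:
\begin{itemize}
\item For given $\Sigma$ and $T$, exactly which part of $\Q$, or of $\beta$, do the data determine?
\item Is any hypothesis on the geodesics or on the boundary needed?
\end{itemize}

\subsection{Main Results}
Fix an integer $m>(n+1)/2$. The coefficients $\Q$ and $\beta$ are of class $C^m$ on $[0,T]\times M$. Let $X^k$ be the space of functions in $H^k((-\infty,T)\times M)$ that vanish for $t<0$, and let
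\[
\mathcal U_\delta=\{f\in C_c^\infty(\Sigma_T;\R):\|f\|_{H^{m+1}}<\delta\}.
\]

\begin{proposition}\label{wp}
There are $\delta,C>0$ such that, for $f\in\mathcal U_\delta$, problem \eqref{K} has a unique solution with $\|u\|_{X^{m+1}}\le C\delta$, and problem \eqref{W} has a unique solution with $\|u\|_{X^m}\le C\delta$.
\end{proposition}

Since $m\ge2$, the DtN maps are then defined, with values in $\mathcal D'(\Sigma_T)$. The region that can both receive a signal from $\Sigma_T$ and return one to it is
\[
\mathbb D=\{(t,x)\in(0,T)\times M:\ \dist(x,\Sigma)<t<T-\dist(x,\Sigma)\}.
\]

\begin{theorem}\label{thmK}
One has $\Lambda^{\rm K}_{\Q_1}=\Lambda^{\rm K}_{\Q_2}$ on $\mathcal U_\delta$ for some $\delta>0$ if and only if $\Q_1=\Q_2$ in $\mathbb D$.
\end{theorem}

\begin{theorem}\label{thmW}
One has $\Lambda^{\rm W}_{\beta_1}=\Lambda^{\rm W}_{\beta_2}$ on $\mathcal U_\delta$ for some $\delta>0$ if and only if $\beta_1=\beta_2$ in $\mathbb D$.
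\end{theorem}

\begin{corollary}\label{cor}
Among time-independent coefficients, the partial DtN map determines the pair $(\beta,\kappa)$ in \eqref{Kuz}, or $\beta$ in \eqref{W}, on all of $M$ if and only if
\[
T\ge 2\max_{x\in M}\dist(x,\Sigma).
\]
\end{corollary}

The manifold may have trapped geodesics and conjugate points, and its boundary need not be convex. In particular, a point of $\mathbb D$ need not lie on any geodesic, reflected or not, that meets $\Sigma$.

\subsection{Previous Literature and Related Works}
Our starting point is the work of Qiu, Xu, Ye and Zhou \cite[Theorems 1.3--1.5]{QXYZ}. They proved uniqueness for time-independent coefficients that vanish on $\partial M$, with $m>n+1$, $\Sigma=\partial M$, and $T$ larger than the length of the longest geodesic. They work in one of two settings:
\begin{itemize}
\item $M$ is a Euclidean domain, and $\alpha,b,c$ are constants with $\alpha-c^2/b>0$;
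\item $n=3$, and $(M,h)$ has strictly convex boundary and a strictly convex function.
\end{itemize}
A geodesic through $x$ with both ends on $\partial M$ has length at least $2\dist(x,\partial M)$. Thus Corollary \ref{cor} contains their three theorems. It also covers the critical Euclidean case $\alpha=c^2/b$, about which they ask.

Fu, Yao and Yu \cite{FYY} had earlier recovered a time-dependent Westervelt-type coefficient in Euclidean domains. Later work treats unknown linear coefficients. Uniqueness up to a gauge is proved in \cite{QXYZ2} on simple manifolds, with initial and final data among the measurements. Fu, Qiu, Zheng and Zhou \cite{FQZZ} obtain H\"older stability from the full DtN map, for linear coefficients under the foliation condition and for $\beta$ when $b$ is constant. See also \cite{RP} for the linear equation. We do not address stability or the recovery of $P$. For the nonlinear coefficients, however, we know of no earlier result on arbitrary manifolds, even with full data.

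For second order equations, the use of higher order linearization goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. It was applied to derivative nonlinearities in \cite{WZ} and to the Westervelt equation in \cite{AUZ,UZ}. Chen, Lu and Zhang \cite{CLZ} recover semilinear terms from sources and measurements in a small ball. The closest partial boundary data result is that of Liu and Wang \cite{LW}, who allow an arbitrary measurement set on a Lorentzian manifold. They assume a null-convex boundary, no conjugate points and a vanishing quadratic term.

Second order linearization gives an integral of two forward waves and one backward wave. In \cite{AUZ,QXYZ} all three travel along one geodesic, which must begin and end in the measurement set. We instead use one forward wave as a cutoff. Together with the backward wave, it confines the integrand to a small neighborhood of a chosen point of the support of the unknown. Unique continuation around this neighborhood lets us place the source of the other forward wave \emph{behind} that point. This yields integrals over short light rays, which are inverted by a Volterra argument. The step is then repeated along any path from $\Sigma$.

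Several ingredients are known. The rewriting of the MGT equation as a wave equation with memory is found in \cite{BP}, and our continuation lemma is deduced from Tataru's theorem \cite{T95,T99}. Moving sources through a known region is the dual form of the Runge arguments of \cite{Isa,AU}. The combination of unique continuation with finite speed of propagation underlies the boundary control method \cite{Bel,KKL} and its time-dependent version \cite{AFO}. The new point is the localization just described.

Section \ref{s2} treats the forward problem, and Section \ref{s3} reduces the inverse problem to a statement about a trilinear form. Sections \ref{s4} and \ref{s5} supply unique continuation and special solutions. The main results are proved in Section \ref{s6}, and Section \ref{s7} lists some consequences and open questions.

\section{Local Well-Posedness of the JMGT Equation}\label{s2}
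Call a function on $\R\times M$ \emph{causal} if it vanishes for all sufficiently negative $t$, and \emph{anticausal} if it vanishes for all sufficiently large $t$. Let $\|u\|_{k,t}$ be the norm of $H^k((-\infty,t)\times M)$. Let $H^k_+$ consist of the causal functions for which these norms are finite for all $t$.

Put $\omega=c^2/b$ and $\gamma=\alpha-\omega$. On causal functions define
\[
Ju(t,x)=\int_0^\infty e^{-\omega(x)s}u(t-s,x)\,\dd s,\qquad K=J\partial_t=1-\omega J .
\]
The operator $J$ inverts $\partial_t+\omega$. A direct computation gives
\begin{equation}\label{L}
P=(\partial_t+\omega)L,\qquad L=\partial_t^2-b\Delta_g+\gamma\partial_t+q_0+q_1J,
\end{equation}
with $q_0=-\gamma\omega$ and $q_1=\gamma\omega^2$. Both $J$ and $K$ preserve vanishing on any set of the form $\{x\in W,\ t<\psi(x)\}$.

\begin{lemma}\label{lin}
Let $k\ge0$, $F\in H^k_+$ and $f\in C^\infty(\R\times\partial M)$, with $F$ and $f$ vanishing for $t<t_0$. There is a unique $u\in H^{k+1}_+$ with $Lu=F$ and $u|_{\partial M}=f$. It satisfies
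\[
\|u\|_{k+1,t}\le C\bigl(\|F\|_{k,t}+\|f\|_{H^{k+1}((t_0,t)\times\partial M)}\bigr),
\]
with $C$ uniform for bounded $t-t_0$. If $\psi$ is $1$-Lipschitz on $(M,\dist)$ and $F,f$ vanish where $t<\psi(x)$, then so does $u$. The same statements hold on $(-\infty,T)\times M$.
\end{lemma}

\begin{proof}
For $q_1=0$ these are the classical well-posedness and finite speed theorems for the wave equation; see \cite[Theorem 24.1.1]{Hor} and \cite{KKL}. Let $u_0$ be the solution in that case, and let $G_0$ be the corresponding solution operator for $f=0$. We must solve $u=u_0-G_0q_1Ju$. For $u$ vanishing before $t_0$, the fundamental theorem of calculus gives
\[
\|G_0q_1Ju\|_{k+1,t}^2\le C\|u\|_{k,t}^2\le C\int_{t_0}^t\|u\|_{k+1,t'}^2\,\dd t' .
\]
Hence the $j$th power of $G_0q_1J$ has squared norm at most $C^j(t-t_0)^j/j!$. The Neumann series gives existence, uniqueness and the estimate. Each of its terms vanishes where $t<\psi(x)$.
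\end{proof}

We write $GF$ for the solution with $f=0$, and $u^f$ for the solution with $F=0$. Space-time integrals are taken with respect to $b^{-1}\dd t\,\dd V_g$, for which $b\Delta_g$ is symmetric. The transposes $J^*,K^*,L^*,G^*$ are therefore obtained by conjugating $J,K,L,G$ with the reflection $t\mapsto-t$. They act on anticausal functions, and every statement about $L$ has a time-reversed version for $L^*$.

\begin{proof}[Proof of Proposition \ref{wp}]
By \eqref{L}, each problem is equivalent to $u=u^f+\mathcal B(u,u)$, where
\[
\mathcal B(u,u')=GK\Q(\dd u,\dd u')\quad\text{for \eqref{K}},\qquad
\mathcal B(u,u')=\partial_tGK(\beta uu')\quad\text{for \eqref{W}}.
\]
The space $X^m$ is an algebra, and $K$ is bounded on it. By Lemma \ref{lin}, $\mathcal B$ is a bounded bilinear map on $X^{m+1}$ in the first case and on $X^m$ in the second. The contraction principle applies in a small ball.
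\end{proof}

The solution is the limit of the Picard iterates starting from $u^f$, and in the same norms
\begin{equation}\label{exp}
u=u^f+\mathcal B(u^f,u^f)+O(\|f\|_{H^{m+1}}^3).
\end{equation}

\section{Second Order Linearization}\label{s3}
Let $\Q$ be a bounded measurable symmetric bilinear form on the covectors of $\R\times M$. For complex-valued $F_1,F_2,F_0\in C_c^\infty(\R\times M^\circ)$ we write
\begin{equation}\label{I}
u_j=GF_j\ \ (j=1,2),\qquad v=G^*F_0,\qquad
I(F_1,F_2,F_0)=\int\Q(\dd u_1,\dd u_2)\,K^*v .
\end{equation}
The three waves are smooth, and the integrand has compact support. Vanishing of $\Q$ is understood almost everywhere.

\begin{definition}
Let $V\subset M^\circ$ be open. We say that $\Q$ is \emph{invisible from} $(t_-,t_+)\times V$ if it vanishes on this set and $I(F_1,F_2,F_0)=0$ whenever
\[
F_1,F_2\in C_c^\infty((t_-,\infty)\times V),\qquad F_0\in C_c^\infty((-\infty,t_+)\times V).
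\]
\end{definition}

This property persists when the interval or $V$ is made smaller. The core of the paper is the following theorem, proved in Section \ref{s6}.

\begin{theorem}\label{dens}
If $\Q$ is invisible from $(0,T)\times V$, then $\Q=0$ in the set
\[
\{(t,x):\dist(x,V)<t<T-\dist(x,V)\}.
\]
\end{theorem}

We shall apply it on a slightly larger manifold. Given $y_0\in\Sigma$, attach an exterior collar $\partial M\times[0,1)$ to $M$ and extend $g,\alpha,b,c$ smoothly. Choose a small $\varphi\in C_c^\infty(\Sigma)$ with $\varphi\ge0$ and $\varphi(y_0)>0$, and set
\begin{equation}\label{ext}
\widetilde M=M\cup\{(y,s):0\le s\le\varphi(y)\},\qquad V=\{(y,s):0<s<\varphi(y)\}.
\end{equation}
Then $\widetilde M$ is a smooth compact connected manifold, $y_0\in\overline V$, and $\partial M\setminus\supp\varphi\subset\partial\widetilde M$.

\begin{lemma}\label{ident}
Suppose that the two DtN maps in Theorem \ref{thmK} or Theorem \ref{thmW} agree on $\mathcal U_\delta$. Put
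\[
\Q=\Q_1-\Q_2\qquad\text{or}\qquad\Q=(\beta_1-\beta_2)\,\partial_t\otimes\partial_t,
\]
respectively, and extend $\Q$ by zero to $\R\times\widetilde M$. Then $\Q$ is invisible from $(0,T)\times V$.
\end{lemma}

\begin{proof}
The two nonlinear solutions vanish near $t=0$, and $b\partial_t+c^2$ is injective on causal distributions. Their normal derivatives therefore agree on $\Sigma_T$. Replace $f$ by $\epsilon f$, compare the terms of order $\epsilon^2$ in \eqref{exp}, and polarize. In the Kuznetsov case we find
\begin{equation}\label{cauchy}
\partial_\nu w=0\ \text{ on }\Sigma_T,\qquad w=GK\Q(\dd u^{f_1},\dd u^{f_2})\in X^{m+1},
\end{equation}
for all $f_1,f_2\in C_c^\infty(\Sigma_T)$. In the Westervelt case we find $\partial_t\partial_\nu GK((\beta_1-\beta_2)u^{f_1}u^{f_2})=0$ on $\Sigma_T$. Integrating in time and replacing $f_j$ by $\partial_tf_j$ gives \eqref{cauchy} again.

Now take $F_1,F_2,F_0$ as in the definition, and form $u_1,u_2,v$ on $\widetilde M$. There is $T'<T$ such that $v=0$ for $t\ge T'$. On $M$ we have $Lu_j=0$ and $L^*v=0$, and all three waves vanish on $\partial M\setminus\supp\varphi$. Cutting off the boundary values of $u_j$ after time $T'$, we obtain $f_j\in C_c^\infty(\Sigma_T)$ with $u_j=u^{f_j}$ in $M$ for $t\le T'$. Since $w=0$ on $\partial M$, Green's formula and \eqref{cauchy} give
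\[
I(F_1,F_2,F_0)=\int_{(0,T)\times M}(Lw)\,v=-\int_0^T\!\!\int_{\partial M}(\partial_\nu w)\,v\,\dd S_g\,\dd t=0 .\qedhere
\]
\end{proof}

\section{Unique Continuation for the MGT Equation}\label{s4}
We use the following special case of the theorem of Tataru \cite{T95,T99}, Robbiano--Zuily \cite{RZ} and H\"ormander \cite{Hor97}.

\begin{theorem}\label{tataru}
Let $A$ be a differential operator near $p_0\in\R_t\times\R^n_x$, with smooth coefficients independent of $t$. Suppose that its principal symbol is a constant multiple of a real symbol $\mathfrak p$. Let $\Phi$ be smooth and real, with $\dd\Phi(p_0)\ne0$. Assume that for all $\xi\in\R^n$ and $s\ge0$ with $(\xi,s)\neq0$, the number $\ii s$ is not a multiple root of
\[
\lambda\mapsto\mathfrak p\bigl(p_0,(0,\xi)+\lambda\,\dd\Phi(p_0)\bigr).
\]
Then every smooth solution of $Au=0$ that vanishes in $\{\Phi<\Phi(p_0)\}$ vanishes near $p_0$.
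\end{theorem}

In the terminology of \cite[Section 1.2]{LL}, $A$ satisfies condition (H) with $t$ as the analytic variable. The assumption on roots makes both pseudoconvexity conditions vacuous.

Theorem \ref{tataru} applies to $P$ when
\begin{equation}\label{slope}
\Phi=t+\psi(x),\qquad|\dd\psi|_h>1 .
\end{equation}
Indeed, $\mathfrak p=\tau(\tau^2-|\xi|_h^2)$, so the polynomial in question is
\[
\lambda\bigl(\lambda^2-|\xi|_h^2-2\lambda\langle\xi,\dd\psi\rangle_h-\lambda^2|\dd\psi|_h^2\bigr).
\]
It is a real cubic, so it has no nonreal multiple root. The root $0$ is simple when $\xi\ne0$.

Surfaces $\{\psi(x)=0\}$ are characteristic for $P$, and the double cone theorem for the wave equation fails for $P$. For example, if $\gamma=0$ and $\omega$ is constant, then $e^{-\omega t}a(x)$ solves $Pu=0$ for every $a$. For causal solutions, however, the surfaces \eqref{slope} suffice.

We call $B(y,r)\subset M^\circ$ a \emph{normal ball} if it is the diffeomorphic image under $\exp_y$ of the tangent ball of radius $r$. For an open set $W$, let $\dist_W$ be the infimum of the lengths of paths in $W$.

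\begin{lemma}\label{uc}
Let $W\subset M^\circ$ be open, $y\in W$, $t_0\in\R$, and
\[
\mathcal C=\{(t,x)\in\R\times W:\ t<t_0-\dist_W(x,y)\}.
\]
If $u\in H^0_+$ satisfies $Lu=0$ in $\mathcal C$ and vanishes in a neighborhood of $(-\infty,t_0)\times\{y\}$, then $u=0$ in $\mathcal C$.
\end{lemma}

\begin{proof}
Convolution in time with a mollifier supported in $(0,\infty)$ preserves the hypotheses. We may thus assume that all time derivatives of $u$ lie in $H^0_+$. Apply interior elliptic regularity repeatedly to
\[
b\Delta_gu=(\partial_t^2+\gamma\partial_t+q_0+q_1J)u
\]
and its time derivatives, on cylinders $(-\infty,t_1)\times W_1\subset\mathcal C$. This shows that $u$ is smooth in $\mathcal C$, and $Pu=0$ there by \eqref{L}.

Let $B(y,r)\subset W$ be a normal ball and $\rho=\dist(\cdot,y)$. For $\epsilon>0$ define, on $\R\times B(y,r)$,
\[
\Phi=t+\rho+\frac{\epsilon\rho}{r-\rho}.
\]
Since $u$ is causal, the sublevel sets of $\Phi$ in $\supp u$ are compact. If $\Phi<t_0$ somewhere on $\supp u$, then its minimum over $\supp u$ is attained at a point of $\mathcal C$ with $\rho>0$. Near that point $\Phi$ has the form \eqref{slope}, and Theorem \ref{tataru} gives a contradiction. Letting $\epsilon\to0$, we get $u=0$ in $\mathcal C\cap\{\rho<r\}$.

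Finally, consider a path in $W$ starting at $y$, and choose $r$ uniformly along it. Subdivide the path into arcs shorter than $r$, with endpoints $y_k$ at arclength $s_k$. The cone with vertex $(t_0-s_k,y_k)$ lies in $\mathcal C$. By induction, $u$ vanishes near $(-\infty,t_0-s_k)\times\{y_k\}$ for every $k$. Taking the infimum over paths proves the lemma.
\end{proof}

To apply Lemma \ref{uc} to the form \eqref{I}, we represent $I$ in each variable by a wave.

\begin{lemma}\label{rep}
\textup{(a)} For fixed $F_1,F_2$ one has $I=\int wF_0$, where $w\in H^0_+$ and $Lw=K\Q(\dd u_1,\dd u_2)$.

\textup{(b)} For fixed $F_1,F_0$ one has $I=\int zF_2$, where $z(-t,x)\in H^0_+$ and $L^*z=0$ outside the support of the vector field
\[
Y=(K^*v)\,\Q(\dd u_1,\cdot).
\]
\end{lemma}

\begin{proof}
For (a), take $w=GK\Q(\dd u_1,\dd u_2)$.

For (b), note that $Y$ is bounded and compactly supported. By Lemma \ref{lin}, the functional $F\mapsto\int Y\cdot\dd GF$ is bounded on $L^2((t_0,\infty)\times M)$ for each $t_0$. It vanishes when $F$ is supported later than $Y$. Hence it is represented by an anticausal, locally square integrable function $z$. For a test function $\phi$ on $\R\times M^\circ$ we have $GL\phi=\phi$, so that $\int zL\phi=\int Y\cdot\dd\phi$.
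\end{proof}

\section{Geometric Optics Solutions}\label{s5}
In this section $B(y,R)$ is a normal ball with polar coordinates $(\rho,\vartheta)$, where $\rho=\dist(\cdot,y)$.

\subsection{Incoming waves}
Put $\phi=t+\rho$, and use $(\phi,\vartheta,\rho)$ as coordinates on $\R\times(B(y,R)\setminus\{y\})$. The curves on which $(\phi,\vartheta)$ is constant are light rays moving toward $y$. Given $0<\rho_0<\rho_1<\rho_2<\rho_3<R$ and a bounded open set $\mathcal N\subset\R\times\mathbb S^{n-1}$, define
\[
\mathcal T_{\rm near}=\{(\phi,\vartheta)\in\mathcal N,\ \rho_0<\rho<\rho_1\},\qquad
\mathcal T_{\rm far}=\{(\phi,\vartheta)\in\mathcal N,\ \rho_2<\rho<\rho_3\}.
\]

\begin{lemma}\label{in}
Let $E\subset\{\rho_1\le\rho\le\rho_2\}$ be compact. Suppose that, for some $t'<t''$, one has $t<t'$ on $\mathcal T_{\rm far}$, $t'<t<t''$ on $E$, and $t>t''$ on $\mathcal T_{\rm near}$. There are smooth positive functions $A_\pm(x)$ on the punctured ball with the following property. For all $\psi_\pm\in C_c^\infty(\mathcal N)$ there are sources $F_2^\lambda\in C_c^\infty(\mathcal T_{\rm far})$ and $F_0^\lambda\in C_c^\infty(\mathcal T_{\rm near})$ such that, in $L^2(E)$ as $\lambda\to\infty$,
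\[
\lambda^{-1}\dd GF_2^\lambda=\ii e^{\ii\lambda\phi}\psi_+A_+\,\dd\phi+o(1),\qquad
K^*G^*F_0^\lambda=e^{-\ii\lambda\phi}\psi_-A_-+o(1).
\]
\end{lemma}

\begin{proof}
Let $A_\pm>0$ solve the radial equations $2\partial_\rho A_\pm+(b\Delta_g\rho\mp\gamma)A_\pm=0$. Choose $\zeta\in C_c^\infty((\rho_0,\rho_3))$ equal to $1$ near $[\rho_1,\rho_2]$, and put $U=e^{\ii\lambda\phi}\zeta(\rho)\psi_+A_+$. We have $b|\dd\rho|_g^2=1$, and $\partial_t-\nabla_h\rho=-\partial_\rho$ in the coordinates $(\phi,\vartheta,\rho)$. Therefore
\[
LU=-2\ii\lambda e^{\ii\lambda\phi}\zeta'\psi_+A_++R_\lambda,\qquad R_\lambda=e^{\ii\lambda\phi}a+q_1JU,
\]
where $a$ is a test function independent of $\lambda$. Integration by parts in $t$ gives $JU=O(\lambda^{-1})$. Thus $R_\lambda$ tends weakly to zero in $L^2$ on bounded time intervals. On such intervals $GR_\lambda$ is bounded in $H^1$, and it tends to zero in $L^2$ by Rellich's theorem.

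Split the term containing $\zeta'$ as $F_2^\lambda+F'$, with supports in $\mathcal T_{\rm far}$ and $\mathcal T_{\rm near}$, respectively. Then $GF_2^\lambda=U-GF'-GR_\lambda$, and $GF'=0$ for $t<t''$. This proves the first formula.

For the second, apply $L^*$ to $U'=e^{-\ii\lambda\phi}\zeta\psi_-A_-$. Let $F_0^\lambda$ be the part of the $\zeta'$ term supported in $\mathcal T_{\rm near}$. The backward wave produced by the other part vanishes for $t>t'$, and so does its image under $K^*$. The remainder tends to zero in $L^2$ as before, and $K^*U'=U'+O(\lambda^{-1})$.
\end{proof}

\subsection{Outgoing fronts}
Put $\theta=t-\rho$. The next lemma is the classical progressing wave construction \cite{Lud}, with a bound that is uniform in the profile.

\begin{lemma}\label{out}
Let $0<\rho_1<\rho_2<R$ and $s_0\in\R$, and let $E$ be a compact subset of $\{\rho_1<\rho<\rho_2,\ t<s_0+\rho_2\}$. There are a smooth positive function $A(x)$ on the punctured ball and a constant $C$ with the following property. If $s\ge s_0$ and $\chi\in C^\infty(\R;[0,1])$ vanishes on $(-\infty,s]$, then some test function $F_1$ supported in $\{\rho\le\rho_1,\ \theta\ge s\}$ satisfies
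\[
|\dd GF_1-A\chi'(\theta)\,\dd\theta|\le C\,\mathbf 1_{\{\theta\ge s\}}\qquad\text{on }E .
\]
\end{lemma}

\begin{proof}
For a function $a(x)$ on the punctured ball,
\[
P(a\chi(\theta))=(S_2a)\chi''(\theta)+(S_1a)\chi'(\theta)+(S_0a)\chi(\theta),\qquad S_2=2\partial_\rho+b\Delta_g\rho+\gamma,
\]
where $S_1,S_0$ are differential operators in $x$. Fix an integer $k>(n+3)/2$. Solve the radial equations
\[
S_2a_j+S_1a_{j-1}+S_0a_{j-2}=0,\qquad0\le j\le k,
\]
with $a_{-1}=a_{-2}=0$ and $A:=a_0>0$. Let $\chi_j$ be the $j$th causal primitive of $\chi$. Choose $\zeta\in C_c^\infty((0,R))$ equal to $1$ on $[\rho_1,\rho_2]$, and set $U=\zeta(\rho)\sum_{j=0}^ka_j\chi_j(\theta)$. Then
\[
PU=H_1+H_2+H,\qquad H=\zeta\bigl((S_1a_k+S_0a_{k-1})\chi_{k-1}(\theta)+(S_0a_k)\chi_k(\theta)\bigr).
\]
The terms $H_1$ and $H_2$ contain derivatives of $\zeta$. They are supported in $\{\rho\le\rho_1,\theta\ge s\}$ and $\{\rho\ge\rho_2,\theta\ge s\}$, respectively.

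By \eqref{L}, $U=GJ(H_1+H_2+H)$. Let $F_1$ be $JH_1$, cut off at times later than $E$. The wave $GJH_2$ vanishes for $t<s_0+\rho_2$, hence near $E$. On bounded time intervals, $H$ is bounded in $C^{k-1}$ uniformly in $s$ and $\chi$. So $GJH$ is bounded in $H^k\subset C^1$. Also $\dd U-A\chi'(\theta)\dd\theta$ is uniformly bounded on $E$. Finally, $GF_1$ and $\chi'(\theta)$ both vanish where $\theta<s$.
\end{proof}

\section{Proofs of the Main Results}\label{s6}
Call $r>0$ \emph{admissible at} $y\in M^\circ$ if $B(y',3r)$ is a normal ball for every $y'\in B(y,r)$. All sufficiently small $r$ are admissible, uniformly for $y$ in a compact subset of $M^\circ$.

\subsection{Local uniqueness}

\begin{proposition}\label{local}
Let $r$ be admissible at $y$, and let $V$ be a neighborhood of $y$. If $\Q$ is invisible from $(t_c-r,t_c+r)\times V$, then $\Q=0$ in $\{|t-t_c|+\dist(x,y)<r\}$.
\end{proposition}

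\begin{proof}
Translate time so that $t_c=0$. Let $S$ be the essential support of $\Q$, and suppose that it meets the stated set.

\smallskip
\emph{Step 1: localization at one point.} For some $\sigma>1$, the minimum over $S$ of
\[
\Phi(t,x)=|t|+\sigma\dist(x,y)
\]
is less than $r$. Let it be attained at $p=(t_*,x_*)$, and put $r_*=\dist(x_*,y)$. Then $|t_*|+r_*<r$. Also $r_*>0$, because $\Q$ vanishes in $(-r,r)\times V$.

Choose $y_1\in V$ strictly between $y$ and $x_*$ on the radial segment, and put $\ell=\dist(y_1,x_*)$. For $\eta\ge0$ let
\[
D_\eta=\{(t,x):|t-t_*|+\dist(x,y_1)\le\ell+\eta\}.
\]
On $D_0$ the triangle inequality gives
\[
\Phi(t,x)\le|t_*|+|t-t_*|+\sigma\bigl(\dist(y,y_1)+\ell-|t-t_*|\bigr)=\Phi(p)-(\sigma-1)|t-t_*| .
\]
A point of $S\cap D_0$ must therefore have $t=t_*$ and $\dist(x,y)=\dist(y,y_1)+\dist(y_1,x)=r_*$. Then $x$ lies on the radial geodesic through $y_1$, so $x=x_*$. We have shown that
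\begin{equation}\label{contact}
S\cap D_0=\{p\}.
\end{equation}

Next fix $\epsilon\in(0,\ell/10)$ with $B(x_*,6\epsilon)\subset B(y,r)$, so small that the set $W=B(y,r)\setminus\overline B(x_*,\epsilon)$ satisfies
\begin{equation}\label{round}
\dist_W(x,y)<r+t_*-6\epsilon\qquad\text{whenever }\epsilon<\dist(x,x_*)<6\epsilon .
\end{equation}
To see that this is possible, travel from $y$ toward $x_*$ as far as the sphere $\partial B(x_*,2\epsilon)$, follow that sphere, and then move radially to $x$. The sphere is connected because $n\ge2$. The resulting path has length $r_*+O(\epsilon)$, and $r_*<r+t_*$.

Put $E=[t_*-\epsilon,t_*+\epsilon]\times\overline B(x_*,\epsilon)$. By \eqref{contact}, compactness and continuity, we can fix $\eta\in(0,\epsilon)$ such that:
\begin{itemize}
\item $S\cap D_\eta\subset E$;
\item $B(y_1,\eta)\subset V\cap B(y,r)$ and $|t_*|+\ell+\eta<r$;
\item for $y',y''\in B(y_1,\eta)$, the gradients of $\dist(\cdot,y')$ and $\dist(\cdot,y'')$ make an acute angle on $\overline B(x_*,3\epsilon)$.
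\end{itemize}
Let $\mathcal F_1$ and $\mathcal F_0$ be the spaces of test functions on $\R\times V$ supported, respectively, in
\[
\{t\ge t_*-\ell-\eta+\dist(x,y_1)\}\qquad\text{and}\qquad\{t\le t_*+\ell+\eta-\dist(x,y_1)\}.
\]
For $F_1\in\mathcal F_1$ and $F_0\in\mathcal F_0$, finite speed of propagation confines $u_1$ to the first set and $K^*v$ to the second. The two sets intersect in $D_\eta$. Hence
\begin{equation}\label{Ysupp}
Y=(K^*v)\,\Q(\dd u_1,\cdot)\quad\text{is supported in }E .
\end{equation}

\smallskip
\emph{Step 2: placing a source behind $x_*$.} Fix $F_1\in\mathcal F_1$ and $F_0\in\mathcal F_0$, and let $z$ be as in Lemma \ref{rep}(b). Invisibility gives $z=0$ in $(-r,\infty)\times V$, and \eqref{Ysupp} gives $L^*z=0$ in $\R\times W$. By the time-reversed Lemma \ref{uc}, $z$ vanishes where $x\in W$ and $t>-r+\dist_W(x,y)$. By \eqref{round}, this region contains
\[
\mathcal O=\{t>t_*-6\epsilon,\ \ \epsilon<\dist(x,x_*)<6\epsilon\}.
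\]
Consequently,
\begin{equation}\label{behind}
\int_E\Q(\dd u_1,\dd u_2)\,K^*v=0\qquad\text{for }F_1\in\mathcal F_1,\ F_2\in C_c^\infty(\mathcal O),\ F_0\in\mathcal F_0 .
\end{equation}

\smallskip
\emph{Step 3: integrals over short rays.} Fix $y'\in B(y_1,\eta/4)$ and use the coordinates $(\phi,\vartheta,\rho)$ centered at $y'$, with $R=3r$. Let $(\phi_*,\vartheta_*,\rho_*)$ be the coordinates of $p$, so that $|\rho_*-\ell|<\eta/4$. Take
\[
\rho_0=\eta/8,\qquad\rho_1=\eta/4,\qquad\rho_2=\rho_*+3\epsilon,\qquad\rho_3=\rho_*+4\epsilon .
\]
On the ray through $p$ we have $t=t_*+\rho_*-\rho$. Its part with $\rho_2\le\rho\le\rho_3$ lies in $\mathcal O\cap\{t<t_*-2\epsilon\}$. Its part with $\rho_0\le\rho\le\rho_1$ lies over $V$ and satisfies
\[
t>t_*+2\epsilon,\qquad t+\dist(x,y_1)<t_*+\ell+\eta/2 .
\]
These properties persist for the rays with $(\phi,\vartheta)$ in a small neighborhood $\mathcal N$ of $(\phi_*,\vartheta_*)$. We may also assume that these rays stay over $B(x_*,3\epsilon)$ for $|t-t_*|\le\epsilon$.

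Lemma \ref{in} now applies, and its sources satisfy $F_2^\lambda\in C_c^\infty(\mathcal O)$ and $F_0^\lambda\in\mathcal F_0$. Insert them in \eqref{behind}, keeping $F_1$ fixed. Divide by $\lambda$ and let $\lambda\to\infty$. In terms of the bounded vector field $Z=\mathbf 1_E\,\Q(\cdot,\dd\phi)$, we obtain
\[
\int(Z\cdot\dd u_1)\,\psi_+\psi_-A_+A_-=0\qquad\text{for all }\psi_\pm\in C_c^\infty(\mathcal N).
\]
Parametrize each ray $\Gamma$ of $\mathcal N$ by time. By Fubini's theorem, almost every such ray satisfies
\begin{equation}\label{ray}
\int_{t_*-\epsilon}^{t_*+\epsilon}(Z\cdot\dd u_1)(\Gamma(t))\,\varpi_\Gamma(t)\,\dd t=0 .
\end{equation}
Here $\varpi_\Gamma$ is the product of $A_+A_-$ and the volume density, and is smooth and positive. The set $\{\dd u_1|_E:F_1\in\mathcal F_1\}$ is separable in the uniform norm. Hence, outside a single null set of rays, \eqref{ray} holds for all $F_1\in\mathcal F_1$.

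\smallskip
\emph{Step 4: inversion on a ray.} For $y''\in B(y_1,\eta/4)$ put $\theta=t-\dist(x,y'')$. At a point $(t,x)\in E$ we have $\dd\theta=\dd t+\xi$, where $\xi$ is the unit covector at $x$ pointing toward $y''$. As $y''$ varies, $\xi$ fills a nonempty open subset of the unit sphere. Since $n\ge2$, such a subset lies in no affine hyperplane, so these covectors $\dd\theta$ span the cotangent space at $(t,x)$. By compactness, there are finitely many points $y''_i$ whose functions $\theta_i$ satisfy
\begin{equation}\label{span}
|Z|\le C\sum_i|Z\cdot\dd\theta_i|\qquad\text{on }E .
\end{equation}
The acute angle condition gives $\frac{\dd}{\dd t}\theta_i(\Gamma(t))\ge1$ for $|t-t_*|\le\epsilon$.

Apply Lemma \ref{out} at $y_i''$, with the parameters $\rho_1=\eta/4$, $\rho_2=2r$, $R=3r$ and $s_0=t_*-\ell-\eta/2$. The sources it provides belong to $\mathcal F_1$. Note also that $\theta_i(p)>s_0$ for all $i$.

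Fix a nonexceptional ray $\Gamma$. Let $t_1\in(t_*-\epsilon,t_*+\epsilon)$ be a Lebesgue point of $Z\circ\Gamma$ such that $\theta_i(\Gamma(t_1))\ge s_0$ for all $i$. For a given $i$, take $s=\theta_i(\Gamma(t_1))$ and
\[
\chi(\theta)=\widehat\chi\bigl((\theta-s)/\delta\bigr),
\]
where $\widehat\chi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then \eqref{ray} and Lemma \ref{out} give
\[
\Bigl|\int_{t_*-\epsilon}^{t_*+\epsilon}\bigl(A\chi'(\theta_i)\,Z\cdot\dd\theta_i\bigr)(\Gamma(t))\,\varpi_\Gamma(t)\,\dd t\Bigr|\le C\int_{t_1}^{t_*+\epsilon}|Z(\Gamma(t))|\,\dd t,
\]
with $C$ independent of $\delta$ and $t_1$. Let $\delta\to0$, sum over $i$, and use \eqref{span}. Since $Z=0$ outside $E$, the result is
\[
|Z(\Gamma(t_1))|\le C\int_{t_1}^{t_*+\epsilon}|Z(\Gamma(t))|\,\dd t .
\]
As each $\theta_i$ increases along $\Gamma$, this holds for almost every $t_1$ in the final interval on which $\min_i\theta_i\ge s_0$. By Gronwall's inequality, $Z\circ\Gamma=0$ almost everywhere on that interval. These intervals cover a neighborhood of $p$ as $\Gamma$ ranges over $\mathcal N$. Thus $\Q(\cdot,\dd\phi)=0$ almost everywhere near $p$.

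It remains to vary $y'$. As above, the covectors $\dd\phi(p)$ with $y'\in B(y_1,\eta/4)$ span the cotangent space. So $n+1$ choices of $y'$ give a coframe near $p$, and $\Q=0$ near $p$. This contradicts $p\in S$.
\end{proof}

\subsection{Proof of Theorem \ref{dens}}
We first show that invisibility propagates at the speed of the waves.

\begin{lemma}\label{move}
Let $r$ be admissible at $y$, and let $\Q$ be invisible from $(t_-,t_+)\times V$, where $y\in V$. Suppose that $y'\in B(y,r)$ and $\dist(y,y')<s<(t_+-t_-)/2$. Then $\Q$ is invisible from $(t_-+s,t_+-s)\times V'$ for some neighborhood $V'$ of $y'$.
\end{lemma}

\begin{proof}
Put $\rho=\dist(\cdot,y)$ and
\[
\mathcal C^+=\{\rho<r,\ t>t_-+\rho\},\qquad\mathcal C^-=\{\rho<r,\ t<t_+-\rho\},\qquad\mathcal C_V^+=\mathcal C^+\cap(\R\times V).
\]
Given $(t,x)\in\mathcal C^+\cap\mathcal C^-$, apply Proposition \ref{local} with $t_c=t$ and a radius slightly larger than $\rho(x)$. This shows that
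\begin{equation}\label{zero}
\Q=0\quad\text{in }\mathcal C^+\cap\mathcal C^- .
\end{equation}
We now enlarge the supports of the three sources, one at a time, using Lemma \ref{uc} with $W=B(y,r)$.

Let $F_1,F_2\in C_c^\infty(\mathcal C_V^+)$. Then $u_1=0$ where $t<t_-+\rho$, so $\Q(\dd u_1,\dd u_2)=0$ in $\mathcal C^-$ by \eqref{zero}. The wave $w$ of Lemma \ref{rep}(a) thus solves $Lw=0$ in $\mathcal C^-$. By invisibility it vanishes in $(-\infty,t_+)\times V$, and therefore in $\mathcal C^-$. So $I=0$ for all $F_0\in C_c^\infty(\mathcal C^-)$.

Next fix such an $F_0$, and $F_1\in C_c^\infty(\mathcal C_V^+)$. Since $K^*v=0$ where $t>t_+-\rho$, the field $Y$ vanishes in $\mathcal C^+$ by \eqref{zero}. The wave $z$ of Lemma \ref{rep}(b) vanishes in $\mathcal C_V^+$ by the previous paragraph, and hence in $\mathcal C^+$. So $F_2$ may be any element of $C_c^\infty(\mathcal C^+)$.

The vanishing of $Y$ in $\mathcal C^+$ used only the support of $F_0$. We may therefore repeat the last argument with $F_1$ and $F_2$ exchanged, and conclude that
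\[
I(F_1,F_2,F_0)=0\qquad\text{for }F_1,F_2\in C_c^\infty(\mathcal C^+),\ F_0\in C_c^\infty(\mathcal C^-).
\]
Together with \eqref{zero}, this proves the lemma with $V'=\{\rho<\min(r,s)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
Let $x\in M^\circ$ and $\dist(x,V)<s<T/2$. Some path of length less than $s$ joins a point of $V$ to $x$. After pushing it slightly inward with a collar of $\partial M$, we may assume that it lies in $M^\circ$. Choose $r$ admissible at all its points, and subdivide it into arcs shorter than $r$.

Apply Lemma \ref{move} to the arcs in turn, with time losses whose sum is $s$. We find that $\Q$ is invisible from $(s,T-s)\times V'$ for a neighborhood $V'$ of $x$. In particular, $\Q$ vanishes there. These open sets cover the region in the theorem, apart from a null set over $\partial M$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmK} and \ref{thmW}}
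Suppose that the DtN maps agree, and let $\Q$ be as in Lemma \ref{ident}. Given $(t_0,x_0)\in\mathbb D$, choose $y_0\in\Sigma$ with $\dist(x_0,y_0)<\min(t_0,T-t_0)$, and form the extension \eqref{ext}. The distance in $\widetilde M$ from $x_0$ to $V$ is at most $\dist(x_0,y_0)$. By Lemma \ref{ident} and Theorem \ref{dens}, $\Q=0$ almost everywhere near $(t_0,x_0)$. Since $\Q$ is continuous on $[0,T]\times M$, it vanishes at $(t_0,x_0)$.

Conversely, suppose that the coefficients agree in $\mathbb D$. Take $f$ small enough for both problems. We claim that corresponding Picard iterates vanish where $t<\dist(x,\Sigma)$ and agree in
\[
\mathcal P=\{t<T-\dist(x,\Sigma)\}.
\]
This is true of the common initial iterate $u^f$, by Lemma \ref{lin}. If it holds at one stage, then the two quadratic expressions vanish where $t<\dist(x,\Sigma)$ and agree in $\mathbb D$. They therefore agree almost everywhere in $\mathcal P$. Lemma \ref{lin} gives the claim at the next stage.

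In the limit, the two solutions agree in $\mathcal P$. This is a neighborhood of $\Sigma_T$ in $(0,T)\times M$, so the DtN maps agree. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The form \eqref{Kuz} determines both $\beta$ and $\kappa$. The projection of $\mathbb D$ to $M$ is $\{\dist(x,\Sigma)<T/2\}$. If $T\ge2\max_M\dist(\cdot,\Sigma)$, this set is dense, as one sees by moving any point slightly along a shortest path to $\overline\Sigma$. Uniqueness then follows by continuity. For smaller $T$, the set $\{\dist(x,\Sigma)>T/2\}$ is open and nonempty. A perturbation of the coefficients supported there leaves the DtN map unchanged.
\end{proof}

\section{Conclusion and Future Work}\label{s7}
With the linear operator known, Theorems \ref{thmK} and \ref{thmW} describe exactly what the partial DtN map determines about the nonlinearity. We note two further consequences of the proof.

First, the particular values of $q_0$ and $q_1$ in \eqref{L} were never used. The theorems therefore hold for $P+p_1\partial_t+p_0$ with any smooth real $p_0(x),p_1(x)$. Under the hypotheses of \cite[Theorem 1.1]{FQZZ}, which determines $\alpha,p_1,p_0$ from the full DtN map, all four coefficients $\alpha,p_1,p_0,\beta$ are then unique. This holds for variable $b$, whereas the stability estimate for $\beta$ in \cite[Theorem 1.2]{FQZZ} requires $b$ to be constant.

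Second, $c=0$ is allowed. In that case \eqref{K} is the second order equation
\[
\partial_t^2u+\alpha\partial_tu-b\Delta_gu=\Q(\dd u,\dd u),
\]
and Theorem \ref{thmK} determines all of $\Q$ in $\mathbb D$, including its null form component.

Three questions remain open here: the recovery of the linear coefficients on an arbitrary manifold, a quantitative version of Proposition \ref{local}, and the case in which sources and receivers occupy disjoint parts of the boundary.

\end{document}
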